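\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qed}{\quad\lower0.05cm\hbox{$\Box$}}
\newenvironment{proof}{\noindent{\sc Proof.}}{\qed\medskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\G}{{\cal G}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Aff}{{\rm Aff}}
\newcommand{\St}{{\rm St}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\k{\kappa}
\def\restr{\upharpoonright}

\begin{document}

\title{Rigid simple overgroups and localizations\\ of every infinite cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a group $E\geq H$ a {\it frame} of $H$ if each monomorphism $H\to E$ is
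conjugation by exactly one element of $E$.

In order to obtain large localizations, G\"obel, Rodr\'{\i}guez and Shelah
constructed simple, complete and co-hopfian frames for a class of torsion
groups, at certain successor cardinals and under the generalized continuum
hypothesis. G\"obel and Shelah removed that hypothesis for finite groups.
We find the exact range of their theorem. We prove in ZFC that an arbitrary
non-trivial group has a simple, complete and co-hopfian frame of a given
infinite cardinality $\k$ if and only if it has some frame of cardinality at
most $\k$. It then has $2^\k$ of them, with only trivial homomorphisms between
any two. For the groups considered originally the condition reads
$|\Aut(H)|\leq\k$.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

A homomorphism of groups $\eta:H\to G$ is a {\it localization} when composition
with $\eta$ gives a bijection
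$$\Hom(G,G)\longrightarrow\Hom(H,G).$$
One would like to know how far $G$ can be from $H$, and in particular how large
it can be. Libman \cite{Lib} found infinite localizations of finite alternating
groups, and Dror Farjoun asked whether their cardinalities are bounded.

G\"obel, Rodr\'{\i}guez and Shelah \cite{GRS} gave a negative answer by means of
an embedding theorem. A group $H$ is {\it suitable} in their sense if it is a
torsion group with trivial centre and is the only subgroup of $\Aut(H)$
isomorphic to $H$. (Their third condition, that automorphisms of $H$ are induced
by conjugation in $\Aut(H)$, then holds automatically.) They observed that the
non-abelian finite simple groups are suitable. Assuming GCH, they embedded every
suitable $H$ in a group of cardinality $\lambda^+$ with the properties (a)--(f)
below, where $\lambda>|\Aut(H)|$ is the successor of an uncountable regular
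cardinal.

G\"obel and Shelah \cite{GS} eliminated GCH for finite suitable groups. The
groups they construct again have successor cardinality. Prze\'zdziecki
\cite{Prz} obtained localizations of every infinite cardinality for some finite
simple groups, such as $M_{23}$, by coding rigid graphs into amalgams of finite
groups. Recently Fournier-Facio \cite{FF} used a theorem of Obraztsov \cite{Obr}
to embed any group malnormally in a simple, complete and co-hopfian group. His
theorem does not address the conjugacy of the copies of the given group, and it
raises the cardinality when that group is uncountable.

In this paper we work in ZFC and remove the restrictions on both the group and
the cardinal. We assume only that $H$ has a {\it frame}, that is, some overgroup
satisfying (b) and (c); see Definition~1. This assumption is evidently necessary.

\bigskip
\noindent{\bf Main Theorem} {\it Let $H$ be a non-trivial group and $\k$ an
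infinite cardinal. Then $H$ has a frame of cardinality at most $\k$ if and only
if it is a subgroup of a group $\G$ of cardinality $\k$ such that:
\begin{itemize}
\item[{\rm (a)}] The copies of $H$ in $\G$ generate $\G$.
\item[{\rm (b)}] Every monomorphism $H\to\G$ is conjugation by an element of $\G$.
\item[{\rm (c)}] The centralizer $C_\G(H)$ is trivial.
\item[{\rm (d)}] $\G$ is complete: it has trivial centre and no outer automorphisms.
\item[{\rm (e)}] $\G$ is co-hopfian: its injective endomorphisms are surjective.
\item[{\rm (f)}] $\G$ is a simple group.
\end{itemize}
In that case there is a family of $2^\k$ such groups in which every homomorphism
between two different members is trivial.}

\bigskip
The number $2^\k$ is the number of all groups of cardinality $\k$, so it cannot
be increased. We write $y^*(x)=x^y=y^{-1}xy$.

\bigskip
\noindent{\bf Definition~1} A {\it frame} of a group $H$ is a group $E\geq H$
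such that for every monomorphism $\varphi:H\to E$ there is exactly one $y\in E$
with $\varphi=y^*\restr H$. A frame is {\it minimal} if none of its proper
subgroups is a frame of $H$.

\bigskip
We do not have an internal test for the existence of a frame that applies to all
groups. The following observations settle the suitable groups, and show that the
Main Theorem also covers many groups which are not suitable. Let $\Aff(\QQ)$ be
the group of maps $x\mapsto ax+b$ with $a,b\in\QQ$ and $a\neq0$.

\medskip
\noindent{\bf Proposition~2} {\it
{\rm (a)} Let $H\neq1$ have trivial centre and be the only copy of $H$ in
$\Aut(H)$. Then a group $\G$ as in the Main Theorem exists in an infinite
cardinality $\k$ if and only if $\k\geq|\Aut(H)|$.

\noindent{\rm (b)} $\Aff(\QQ)$ is a frame of the infinite dihedral group
$D_\infty$ and of the Baumslag--Solitar groups $BS(1,n)$, $n\geq2$. The wreath
product $S_5\wr C_2$ is a frame of $A_5\times S_5$.

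\noindent{\rm (c)} If some copy of $H$ in $\Aut(H)$ has non-trivial centralizer,
then $H$ has no frame.}

\medskip
Part (a) has no torsion hypothesis, and it includes all non-trivial complete
co-hopfian groups. The infinite groups in (b) are not co-hopfian, and
$A_5\times S_5$ has two copies in its automorphism group. Part (c) applies to
the infinite finitary alternating groups, so not every simple group has a frame.

For localizations we obtain the following.

\medskip
\noindent{\bf Corollary~3} {\it Let $H$ be a non-abelian simple group and $\k$ an
infinite cardinal. Then $H$ has a simple, complete and co-hopfian localization of
cardinality $\k$ if and only if it has a frame of cardinality at most $\k$. In
that case it has $2^\k$ non-isomorphic ones. If $H$ is finite, this holds for
every infinite $\k$.}

\medskip
\noindent{\bf Corollary~4} {\it Let $\k$ be infinite and let $H$ be a non-abelian
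simple group with a frame of cardinality at most $\k$. Then the localizations of
$K(H,1)$ include $2^\k$ homotopy types with simple fundamental group of
cardinality $\k$.}

\medskip
The case $H=D_\infty$ has a different meaning. A group is {\it sharply
2-transitive of characteristic} 0 if it acts sharply 2-transitively on its
involutions and any two of them generate an infinite dihedral group. Non-split
examples are due to Rips and Tent \cite{RT}, simple ones to Andr\'e and Tent
\cite{AT}, and finitely generated simple ones to Andr\'e and Guirardel \cite{AG}.

\medskip
\noindent{\bf Corollary~5} {\it In each infinite cardinality $\k$ there are
$2^\k$ non-isomorphic sharply 2-transitive groups of characteristic $0$ which are
simple, complete and co-hopfian.}

\medskip
Our tools are actions on trees \cite{Ser}, rigid relations \cite{VPH} and
Obraztsov's theorem. Several ideas come from earlier work. The coding of a rigid
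graph by a graph of groups follows \cite{Prz}. Asymmetric non-Haken manifolds
were used as rigid building blocks by Bridson and Short \cite{BS}. The HNN
extensions over dihedral subgroups are those of \cite{RT,AT,AG}.
Section~\ref{small} uses groups of Mekler \cite{Mek} and, like \cite{FF}, derives
the co-hopfian property from Obraztsov's description of subgroups.

\section{Proof of corollaries}

We begin with Proposition~2. If $E$ is a frame of $H$, then conjugation gives an
isomorphism $N_E(H)\cong\Aut(H)$, and every copy of $H$ in $E$ has trivial
centralizer. This proves (c) and the necessity in (a). Under the hypothesis of
(a), a monomorphism $H\to\Aut(H)$ is an automorphism of $H$, and so it is induced
by a unique element of $\Aut(H)$. Thus $\Aut(H)$ is a frame, and the Main Theorem
gives the rest of (a).

For (b), note that the involutions of $\Aff(\QQ)$ are the reflections in the
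points of $\QQ$. Hence the monomorphisms from $D_\infty=C_2*C_2$ to $\Aff(\QQ)$
correspond to ordered pairs of distinct points. A monomorphism from
$BS(1,n)=\langle a,t: tat^{-1}=a^n\rangle$ sends $a$ to a map $x\mapsto x+q$ with
$q\neq0$, and $t$ to the dilation by $n$ about some point $c$. It is determined by
the pair of points $(c,c+q)$. Both claims follow, since $\Aff(\QQ)$ is sharply
2-transitive on $\QQ$. The only copies of $A_5\times S_5$ in $S_5\wr C_2$ are
$A_5\times S_5$ and $S_5\times A_5$. They are conjugate and have trivial
centralizers, and the base group induces all their automorphisms.

We turn to Corollary~3. Let $H$ be simple and let $\G$ be as in the Main Theorem.
By (d), (e) and (f), the non-trivial endomorphisms of $\G$ are the maps $y^*$ with
$y\in\G$. By (b) and (c), they restrict bijectively to the monomorphisms
$H\to\G$, which are all the non-trivial homomorphisms. So $H\to\G$ is a
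localization. Conversely, let $\eta:H\to G$ be a localization with $G$ simple,
complete and co-hopfian. Then $\eta$ is non-trivial, because it distinguishes the
identity of $G$ from the trivial map. Hence it is injective, and the bijection
$\Hom(G,G)\to\Hom(H,G)$ says that $G$ is a frame. The last assertion follows from
Proposition~2(a).

Corollary~4 is deduced as in \cite{GRS}. The components of the space of pointed
maps from $K(A,1)$ to $K(B,1)$ are weakly contractible and are indexed by
$\Hom(A,B)$. Therefore $K(H,1)\to K(\G,1)$ is a homotopical localization whenever
$H\to\G$ is a localization of groups.

For Corollary~5 take the groups $\G$ which we construct for $H=D_\infty$. Their
finite subgroups have order at most 2 (see Section~\ref{dihedral}). So the ordered
pairs of distinct involutions correspond to the monomorphisms $D_\infty\to\G$,
and $\G$ permutes these regularly by (b) and (c).

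\section{Sketch of the proof of Main Theorem}
\label{sketch}

We start from a frame $E$ of $H$ and enlarge it to a simple group $\G$ whose
non-trivial endomorphisms are inner. The main difficulty is (b). The group $H$
may contain every countable group, and we allow $\k=|H|$, so a construction could
create new copies of $H$ by accident. We therefore use two constructions whose new
subgroups behave in opposite ways. The following notion tells them apart.

\begin{definition}
{\rm An element $x\neq1$ of finite order in a group $H$ is an {\it anchor} of $H$
if there is no $h\in H$ for which the natural map
$\langle x\rangle*\langle x^h\rangle\to H$ is injective.}
\end{definition}

For instance, every non-trivial element of a torsion group is an anchor.

The first construction is a chain of HNN extensions over free groups
(Sections~\ref{rigid} and~\ref{approx}). In the resulting group, every subgroup
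{\it with} an anchor is conjugate into $E$. The second construction
(Section~\ref{small}) uses Obraztsov's theorem. There every subgroup
{\it without} an anchor is conjugate into $E$, unless it is isomorphic to $\Z$ or
$D_\infty$. A group with a frame has trivial centre, so only $H=D_\infty$ remains.
In this case we use the first construction and conjugate the new copies of $H$
into $E$ as they appear (Section~\ref{dihedral}).

Both constructions take as a parameter a subset $X\subseteq\k$, which can be
recovered from the final group. This gives the family of $2^\k$ groups. For
suitable groups only the first construction is needed.

\section{Some preliminaries on frames, trees and HNN extensions}

From now on $\k$ is a fixed infinite cardinal. By a theorem of Vop\v{e}nka, Pultr
and Hedrl\'{\i}n \cite{VPH}, there is a relation $R\subseteq\k\times\k$ such that
the identity is the only map $\pi:\k\to\k$ with $(\pi\a,\pi\b)\in R$ for all
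$(\a,\b)\in R$. We fix such a {\it rigid} relation. It is irreflexive, since
otherwise a constant map would preserve it.

The first lemma takes the place of a counting argument when $\k=|E|$.

\begin{lemma}
\label{minimal}
Every frame of $H$ contains a minimal frame. If $E$ is a minimal frame of $H$,
then:
\begin{enumerate}
\item For any frame $G\geq E$ of $H$, every monomorphism $f:E\to G$ is conjugation
by an element of $G$.
\item No group which contains $E$ properly can be embedded in $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since conjugating elements are unique, the intersection of all frames of $H$
inside a given frame is again a frame. It is clearly minimal.

In part 1 we may compose $f$ with an inner automorphism and assume that it fixes
$H$ pointwise. Let $E'=\{y\in E:f(y)=y\}$, and let $\varphi:H\to E'$ be a
monomorphism. Then $\varphi=y^*\restr H$ for some $y\in E$. Applying $f$ we get
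$\varphi=f(y)^*\restr H$, so $f(y)=y$ by uniqueness in $G$. Hence $E'$ is a frame
and $E'=E$. Taking $G=E$ we see that $E$ is co-hopfian, which gives part 2.
\end{proof}

A family $(A_i)$ of subgroups of $G$ is {\it malnormal} if $A_i^w\cap A_j\neq1$
implies $i=j$ and $w\in A_i$. A malnormal subgroup contains the centralizer of
each of its non-trivial elements.

Groups act on trees from the left and without inversions, and $\St(v)$ is the
stabilizer of $v$. We use the following facts from \cite{Ser}. An element either
fixes a vertex or is {\it hyperbolic}. A hyperbolic element shifts a unique line,
its {\it axis}, which lies in every invariant subtree. If each of $s$, $s'$ and
$ss'$ fixes a vertex, then so does $\langle s,s'\rangle$. A group has
{\it property FA} if it fixes a vertex in every action on a tree. Finite groups
have this property, and non-trivial free groups do not.

\begin{lemma}
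\label{pingpong}
Let a group act on a tree, and let $U$ and $U'$ be subgroups fixing distinct
vertices $v$ and $v'$. If no non-trivial element of $U\cup U'$ fixes an edge, then
$\langle U,U'\rangle=U*U'$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_n$ be non-trivial and alternately in $U$ and $U'$, and let
$\sigma$ be the segment from $v$ to $v'$. The segments
$\sigma,\ u_1\sigma,\ u_1u_2\sigma,\dots$ fit together to a path without
backtracking. Hence $u_1\cdots u_n\sigma\neq\sigma$.
\end{proof}

Let $G^*$ be an HNN extension of $G$ with associated subgroups $C$ and $C'$. Its
tree has a {\it base vertex} $o$ with stabilizer $G$. Each edge has a $C$-end and
a $C'$-end. The edges whose $C$-end is $o$ form the $G$-set $G/C$, and likewise
for $C'$. This gives the next lemma at once.

\begin{lemma}
\label{hnn}
\begin{enumerate}
\item If $y\in G$ is not conjugate in $G$ into $C\cup C'$, then $o$ is the only
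vertex fixed by $y$. In particular, $w\in G^*$ and $y^w\in G$ imply $w\in G$.
\item If $(C,C')$ is a malnormal family in $G$, then a non-trivial element of
$G^*$ fixes at most one edge. \qed
\end{enumerate}
\end{lemma}

\section{A rigid family of torsion-free groups}
\label{rigid}

In this section we code $R$ and a set $X\subseteq\k$ by a group $P_X$ which does
not depend on $H$.

\begin{lemma}
\label{block}
There is a finitely generated torsion-free group $B$ with property FA such that
every monomorphism $B\to B$ is an inner automorphism, and $B$ has a malnormal free
subgroup of rank $30$.
\end{lemma}
\begin{proof}
There is a closed hyperbolic 3-manifold $M$ which is non-Haken and has no
non-trivial isometries, and its fundamental group $B$ has property FA; see
\cite{BS}. By Mostow rigidity, all automorphisms of $B$ are inner. A covering of
$M$ with fundamental group isomorphic to $B$ is homotopy equivalent to $M$. It is
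therefore closed, and isometric to $M$, so it has degree one. Thus $B$ is
co-hopfian. Finally, a non-elementary torsion-free hyperbolic group has malnormal
free subgroups of every finite rank
\cite[Theorem~6.14 and Proposition~4.33]{DGO}.
\end{proof}

Write this free subgroup as $A_1*\cdots*A_6*F(K)$, where each $A_i$ is free of
rank 2 and $F(K)$ is free on $K=\{k_{ij}:1\leq i\leq6,\ 1\leq j\leq3\}$. The
family $(A_i)$ is malnormal in $B$, and $C_B(A_i)=1$.

For $X\subseteq\k$ we define a connected graph of groups $\Gamma_X$. It has a
{\it small} vertex $\a$ for each $\a<\k$, whose group $Z_\a$ is free of rank 2.
All other vertices are {\it large}, and their groups are copies of $B$. An edge
of {\it type} $i$ joins a small vertex $\a$ to a large vertex, and identifies the
whole of $Z_\a$ with $A_i$. The large vertices are the following.
\begin{itemize}
\item For each ordered pair $(\a,\b)$ with $\a\neq\b$ there is one large vertex,
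joined to $\a$ and to $\b$. The two edges have types 1 and 2, respectively, if
$(\a,\b)\in R$, and types 3 and 4 otherwise.
\item For each $\b<\k$ there is one large vertex, with group $B_\b$, joined to
$\b$ only. The edge has type 5 if $\b\in X$, and type 6 otherwise.
\end{itemize}
Let $P_X$ be the fundamental group of $\Gamma_X$ with respect to a maximal
subtree. It is torsion-free and has cardinality $\k$. Deleting the vertex with
group $B_\b$ gives a decomposition
\begin{equation}
\label{leaf}
P_X=P_X^{(\b)}*_{Z_\b}B_\b ,
\end{equation}
and each element of $P_X$ lies in $P_X^{(\b)}$ for all but finitely many $\b$.

Let $T_X$ be the tree on which $P_X$ acts. We call the stabilizers of its large
vertices {\it blocks}. As $T_X$ is connected, any two blocks are linked by a
finite sequence of blocks in which consecutive terms intersect non-trivially. By
malnormality, no element $y\neq1$ fixes two edges at a large vertex. Hence, if $y$
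fixes an edge, its fixed tree is the star of a single small vertex. In particular
$Z_\a\cap Z_\b=1$ for $\a\neq\b$.

\begin{proposition}
\label{Prigid}
If $f:P_X\to P_Y$ is a monomorphism, then $X=Y$ and $f$ is an inner automorphism.
\end{proposition}
\begin{proof}
Let $v$ be a large vertex of $T_X$. The group $f(\St(v))$ has property FA and is
not free. So it fixes exactly one vertex $f_*v$ of $T_Y$, and this vertex is
large. By Lemma~\ref{block}, $f(\St(v))=\St(f_*v)$. Thus $f_*$ is injective on
large vertices. If $a$ is a small vertex, then $f(\St(a))$ fixes the distinct
vertices $f_*v$, where $v$ runs over the neighbours of $a$. Hence it fixes a
unique small vertex $f_*a$, which is adjacent to all of them. We have obtained an
$f$-equivariant map of graphs $f_*:T_X\to T_Y$.

The map $f_*$ preserves types. Indeed, identify $\St(v)$ and $\St(f_*v)$ with
$B$, so that the edges of type $i$ are stabilized by conjugates of $A_i$. Then $f$
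becomes an inner automorphism of $B$, and the family $(A_i)$ is malnormal. The
induced map $\Gamma_X\to\Gamma_Y$ therefore preserves $R$ on the small vertices,
and so it fixes each of them. It follows that $X=Y$ and that the induced map is
the identity.

After composing $f$ with an inner automorphism, we may now assume that $f$ is the
identity on $\St(v)$ for one large vertex $v$. Then $f_*$ fixes $v$ and each
neighbour $a$ of $v$. The edges at $a$ have distinct images in $\Gamma_X$, so
$f_*$ also fixes each neighbour $v'$ of $a$. On $\St(v')$ the map $f$ is an inner
automorphism which fixes $\St(a)$ pointwise. Since $C_B(A_i)=1$, it is the
identity. By induction on the distance from $v$, the map $f_*$ is the identity of
$T_X$. The action is faithful, hence $f$ is the identity.
\end{proof}

\section{Approximations to $\G$}
\label{approx}

In this section we are in one of the following two situations.
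\begin{itemize}
\item[(A)] $H$ has an anchor, and $E$ is a minimal frame of $H$ with $|E|\leq\k$.
\item[(D)] $E=\Aff(\QQ)$ and $H=\{x\mapsto\pm x+n:n\in\Z\}\cong D_\infty$. Here
$Q$ denotes the subgroup of all maps $x\mapsto x+b$.
\end{itemize}
The associated subgroups for our HNN extensions come from the next lemma.

\begin{lemma}
\label{free}
Let $W=U*_AB$, where $A$ is one of $A_1,\dots,A_6$. Let $u_{ij}\in U\setminus A$
for $1\leq i\leq6$ and $1\leq j\leq3$, and put
$$x_{ij}=k_{ij}u_{ij}k_{ij}^{-1},\qquad a_i=x_{i1}x_{i2}x_{i3}.$$
Then $a_1,\dots,a_6$ freely generate a malnormal subgroup $F$ of $W$, which meets
all conjugates of $U$ and of $B$ trivially.
\end{lemma}
\begin{proof}
In the tree of $W$, let $v$ be the vertex given by $B$ and $e$ the edge given by
$A$. A {\it turn} is an ordered pair of distinct edges with a common end in the
orbit of $v$. Let $(k,k')$ run over the ordered pairs of distinct elements of
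$K$. The double cosets $Ak^{-1}k'A$ differ from each other and from $A$, and $A$
is malnormal in $B$. Hence the turns $(ke,k'e)$ lie in distinct $W$-orbits and
have trivial stabilizers.

The segment from $v$ to $x_{ij}v$ consists of the two edges $k_{ij}e$ and
$x_{ij}k_{ij}e$. Let $\sigma_i$ be the path of length 6 through $v$, $x_{i1}v$,
$x_{i1}x_{i2}v$ and $a_iv$. Its two inner turns are translates of
$(k_{i1}e,k_{i2}e)$ and $(k_{i2}e,k_{i3}e)$. Its first edge is $k_{i1}e$ and its
last edge is $a_ik_{i3}e$. Map the Cayley tree of a free group of rank 6
equivariantly to the tree of $W$, sending the edge from 1 to the $i$th generator
to $\sigma_i$. This map is locally injective, and therefore injective. So the
$a_i$ freely generate $F$, and $F$ acts freely on the image $T_F$. All
non-trivial elements of $F$ are then hyperbolic, which proves the last assertion.

The $F$-orbits of turns in $T_F$ are represented by the inner turns of the
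$\sigma_i$, their reverses, and the turns $(ke,k'e)$ with $k\neq k'$ among the
twelve elements $k_{i1},k_{i3}$. These correspond to different pairs $(k,k')$.
Hence an element of $W$ which carries a turn of $T_F$ to a turn of $T_F$ belongs
to $F$. If $F\cap F^w\neq1$, then $T_F\cap w^{-1}T_F$ contains an axis, and so a
turn. Thus $w\in F$.
\end{proof}

Call a subgroup $D$ of a group $G$ {\it isolated} if $D\cong D_\infty$ and
$D\cap D^w$ is finite for all $w\in G\setminus D$.

Fix $X\subseteq\k$. We define a continuous chain $(G_\a)_{\a\leq\k}$ with
$$G_0=E*P_X,\qquad \G_X=G_\k .$$
Each $G_{\a+1}$ is either an HNN extension of $G_\a$ over finitely generated
subgroups, with stable letter $t_\a$, or it equals $G_\a$, in which case we put
$t_\a=1$. List all triples $(g,h,n)$, where $g$ and $h$ are words in the alphabet
$G_0\cup\{t_\a^{\pm1}:\a<\k\}$ and $n\in\{1,2\}$, in a sequence of length $\k$ in
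which each triple occurs cofinally often. Let $(g,h,n)$ be the triple at stage
$\a$, and suppose that it involves only letters $t_\g$ with $\g<\a$. Then we view
$g$ and $h$ as elements of $G_\a$.

\medskip
\noindent{\it Steps of the first kind.} Suppose that $n=1$ and $g,h\neq1$. Fewer
than $\k$ elements of $G_0$ occur in $g$, in $h$ and in the relations added so
far. Hence there is $\b<\k$ such that all of them lie in $E*P_X^{(\b)}$, and such
that $g,h\notin Z_\b$. Let $U$ be obtained from $E*P_X^{(\b)}$ by adding the same
letters and relations. The map $Z_\b\to U$ is injective, because $Z_\b$ embeds in
$G_\a$. So (\ref{leaf}) gives
$$G_\a=U*_{Z_\b}B_\b,\qquad g,h\in U\setminus Z_\b.$$
Apply Lemma~\ref{free} with $u_{62}=h$ and all other $u_{ij}$ equal to $g$, and
put
\begin{equation}
\label{step}
G_{\a+1}=\langle G_\a,t_\a\ :\ t_\a^{-1}a_it_\a=a_{i+3}\ \mbox{ for }i=1,2,3\rangle .
\end{equation}
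The two associated subgroups form a malnormal family in $G_\a$.

\medskip
\noindent{\it Steps of the second kind.} These occur only in situation (D).
Suppose that $n=2$, that $g$ and $h$ are distinct involutions in an isolated
subgroup $D$ of $G_\a$, and that $gh$ is not conjugate into $Q$ in $G_\a$. Then
$G_{\a+1}$ is the HNN extension along an isomorphism $D\to H$.

\medskip
At all other stages $G_{\a+1}=G_\a$. Clearly $|\G_X|=\k$.

\begin{lemma}
\label{basic}
\begin{enumerate}
\item Every finitely generated subgroup of $\G_X$ with property FA is conjugate
into $E$ or into a block. Finite subgroups are conjugate into $E$.
\item Let $y\neq1$ lie in a block or, in situation {\rm (A)}, in $E$. Let
$L\in\{E,P_X\}$ be the factor containing $y$. If $w\in\G_X$ and
$y^w\in E\cup P_X$, then $w\in L$.
\end{enumerate}
In particular, in situation {\rm (A)} the subgroup $E$ is malnormal in $\G_X$.
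\end{lemma}
\begin{proof}
1. Take the least $\a$ such that $G_\a$ contains a conjugate of the subgroup. By
finite generation $\a$ is not a limit, and by FA it is not a successor. Now apply
FA to the trees of $E*P_X$ and of $P_X$. For finite subgroups, recall that blocks
are torsion-free.

2. We prove this for $w\in G_\a$ by induction on $\a$. It holds in the free
product $G_0$, and it passes to limits. At a successor stage it is enough, by
Lemma~\ref{hnn}, to see that $y$ is not conjugate in $G_\a$ into an associated
subgroup. In a step of the first kind $y$ is conjugate into $U$ or $B_\b$, so
Lemma~\ref{free} applies. In a step of the second kind $y$ lies in a block, and so
has infinite order. If it belonged to an infinite dihedral subgroup of $G_\a$, it
would be inverted by an involution. By induction this involution would lie in
$P_X$, which is torsion-free.
\end{proof}

\begin{proposition}
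\label{Grigid}
The group $\G_X$ is simple. If $f:\G_X\to\G_Y$ is a non-trivial homomorphism, then
$X=Y$ and $f$ is an inner automorphism.
\end{proposition}
\begin{proof}
Any two elements $g,h\neq1$ are treated in some step (\ref{step}). A normal
subgroup containing $g$ contains $a_3$, hence $a_6$, and hence $h$. So $\G_X$ is
simple and $f$ is injective.

By Lemma~\ref{basic}, $f$ maps each block of $P_X$ into a conjugate of $E$ or of a
block of $P_Y$. In situation (D) the first possibility does not arise, since $E$
is soluble. Fix a block $B^0$ of $P_X$. After a conjugation, $f(B^0)$ lies in $E$
or in a block of $P_Y$. Let $L\in\{E,P_Y\}$ be the factor containing it.

We claim that $f(P_X)\leq L$. Let $B'$ and $B''$ be blocks with $f(B')\leq L$, and
let $1\neq z\in f(B'\cap B'')$. Choose $w$ such that $wf(B'')w^{-1}$ lies in $E$ or
in a block, and let $L'$ be the factor containing it. Lemma~\ref{basic}, applied
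to $y=wzw^{-1}$, gives $w\in L'$. Hence $f(B'')\leq L'$, and $L'=L$ because both
contain $z$. So all blocks are mapped into $L$. For $x\in P_X$, the element $f(x)$
then conjugates $f(B^0)$ into $L$, and the same lemma gives $f(x)\in L$.

Fix $1\neq g\in P_X$. Given $1\neq h\in\G_X$, consider a step (\ref{step}) for the
pair $(g,h)$, and write $t=t_\a$. From the definition of the $a_i$ we have
\begin{equation}
\label{defined}
a_1,\dots,a_5\in P_X\qquad\mbox{and}\qquad h\in\langle P_X,t\rangle .
\end{equation}

\noindent{\it Case 1:} $L=E$. We are in situation (A), so $E$ is malnormal. The
element $f(t)$ conjugates $f(a_1)\in E$ to $f(a_4)\in E$, hence $f(t)\in E$. By
(\ref{defined}), $f(h)\in E$. Thus $\G_X$ embeds in $E$, contrary to
Lemma~\ref{minimal}.

\smallskip
\noindent{\it Case 2:} $L=P_Y$. By Proposition~\ref{Prigid} we have $X=Y$, and we
may assume that $f$ is the identity on $P_X$. Then $f(t)t^{-1}$ centralizes
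$N=\langle a_1,a_2\rangle$. The centralizer of $N$ in $G_\a$ is trivial, since $F$
is free and malnormal. Consider the tree of any HNN extension $G_{\g+1}$ with
$\g\geq\a$. In a step of the first kind $N$ fixes at most one edge, by
Lemma~\ref{hnn}. In a step of the second kind it fixes no edge, being free of rank
2. So its fixed tree is $o$ or a single edge at $o$, and its centralizer fixes
$o$. By induction, $C_{\G_X}(N)=1$. Hence $f(t)=t$, and $f(h)=h$ by
(\ref{defined}).
\end{proof}

\begin{proposition}
\label{frameA}
In situation {\rm (A)}, the group $\G_X$ is a frame of $H$.
\end{proposition}
\begin{proof}
Let $H'\leq\G_X$ have an anchor $x$. By Lemma~\ref{basic} we may conjugate $H'$ so
that $x\in E$. Suppose that $h\in H'\setminus E$. Then $h\in G_0\setminus E$, or
$h\in G_{\a+1}\setminus G_\a$ for some $\a$. Consider the tree of the
corresponding free product or HNN extension, and its vertex $o$ with stabilizer
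$E$ or $G_\a$, respectively. The finite groups $\langle x\rangle$ and
$\langle x^h\rangle$ fix the distinct vertices $o$ and $h^{-1}o$, and the edge
stabilizers are torsion-free. By Lemma~\ref{pingpong}, $x$ is not an anchor. This
contradiction shows that $H'\leq E$.

So every monomorphism $H\to\G_X$ is conjugate to one with image in the frame $E$,
and hence to the inclusion. Finally, $C_{\G_X}(H)=C_E(H)=1$ by malnormality.
\end{proof}

\section{The infinite dihedral group}
\label{dihedral}

We now assume situation (D). The argument adapts those of \cite{RT,AT,AG} to our
chain. By Lemma~\ref{basic}, finite subgroups of $\G_X$ are conjugate into
$\Aff(\QQ)$, so they have order at most 2. A product of two distinct involutions
therefore has infinite order. We call such a product a {\it translation}. All
non-trivial elements of $Q$ are translations, and so are all elements of infinite
order in a copy of $D_\infty$. If such an element $y$ lies in an isolated subgroup
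$D$, then $D$ is the normalizer of $\langle y\rangle$.

\begin{lemma}
\label{invariants}
The following hold for all $\a\leq\k$.
\begin{enumerate}
\item $C_{G_\a}(q)=Q$ whenever $1\neq q\in Q$.
\item Let $D'$ be isolated in $G_\g$, where $\g\leq\a$. If no translation of $D'$
is conjugate into $Q$ in $G_\a$, then $D'$ is isolated in $G_\a$.
\item Every translation of $G_\a$ is conjugate into $Q$ in $G_\a$, or lies in an
isolated subgroup of $G_\a$.
\end{enumerate}
\end{lemma}
\begin{proof}
The translations of a copy of $D_\infty$ commute. So wherever part 1 holds, either
all or none of them are conjugate into $Q$. We argue by induction on $\a$. At a
limit, parts 1 and 2 are immediate, and part 3 follows from part 2. For $\a=0$,
parts 1 and 2 are clear.

We next prove parts 1 and 2 for an HNN extension $G_{\a+1}$. Consider first a step
of the first kind. The group $F$ is malnormal and torsion-free, so none of its
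non-trivial elements is inverted by an involution of $G_\a$. By Lemma~\ref{hnn}, a
translation of $G_\a$ fixes only $o$. This gives both parts. By the same lemma,
the pointwise stabilizer of a line is trivial.

Consider now a step of the second kind. The group $D$ is isolated, and none of its
translations is conjugate into $H$ in $G_\a$. Hence, if an element of infinite
order fixes two edges at a vertex, both edges have their $H$-end at that vertex.
Such an element cannot fix a path of length 3. In particular, the pointwise
stabilizer of a line is a torsion subgroup of a copy of $D_\infty$, and so it is
finite.

In part 1 we may conjugate in $E$ and assume that $q\in H$. Then $q$ fixes the
infinitely many edges $yH$, $y\in Q$, at $o$. So its fixed tree is a star with
centre $o$, and its centralizer lies in $G_\a$. In part 2, the group $D'$ is
isolated in $G_\a$ by induction. All translations of $D$ and $H$ are conjugate
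into $Q$ in $G_{\a+1}$, so the translations of $D'$ fix only $o$. If
$D'\cap(D')^w$ is infinite, we get $w\in G_\a$ and then $w\in D'$.

It remains to prove part 3 for $G_0$ and for an HNN extension $G_{\a+1}$. In each
case we have a tree in which pointwise stabilizers of lines are finite. Let
$y=ss'$, where $s$ and $s'$ are distinct involutions. If $y$ fixes a vertex, then
so does $\langle s,s'\rangle$. In $G_0$ this group is then conjugate into $E$, and
$y$ into $Q$. In $G_{\a+1}$ it is conjugate into $G_\a$, and we use induction and
part 2.

Suppose that $y$ is hyperbolic with axis $\ell$, and let $D'$ be the setwise
stabilizer of $\ell$. Since $s$ inverts $y$, it acts on $\ell$ as a reflection.
The kernel of the action of $D'$ on $\ell$ is finite, is normalized by $s$, and
does not contain $s$. As finite subgroups have order at most 2, the kernel is
trivial. Hence $D'\cong D_\infty$. If $D'\cap(D')^w$ is infinite, it contains a
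hyperbolic element whose axis is both $\ell$ and $w^{-1}\ell$. Then $w\in D'$, so
$D'$ is isolated.
\end{proof}

\begin{proposition}
\label{frameD}
In situation {\rm (D)}, the group $\G_X$ is a frame of $H$.
\end{proposition}
\begin{proof}
Let $s$ and $s'$ be distinct involutions, let $y=ss'$, and let $\a$ be a stage at
which $(s,s',2)$ is treated. If $y$ is not conjugate into $Q$ in $G_\a$, it lies
in an isolated subgroup $D$, by Lemma~\ref{invariants}. This subgroup contains $s$
and $s'$, since they normalize $\langle y\rangle$. So a step of the second kind is
performed, and $y$ becomes conjugate into $Q$.

We may thus assume that $y\in Q$. An involution $s_0\in H$ also inverts $y$, so
$ss_0\in C_{\G_X}(y)=Q$. Hence $s,s'\in E$. This shows that each copy of $H$ is
conjugate into the frame $E$. Moreover $C_{\G_X}(H)\leq Q\leq E$, so this
centralizer is trivial.
\end{proof}

\section{Small cancellation groups}
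\label{small}

In this section $H\neq1$ has no anchor, $H\not\cong D_\infty$, and $E$ is a
minimal frame of $H$ with $|E|\leq\k$. Note that $H$ is neither abelian nor a
torsion group.

We choose a subgroup $E_0\leq E$ and an odd prime $p$. If $E$ has torsion, let
$E_0$ have prime order and let $p\neq|E_0|$. Otherwise let $E_0$ be generated by
two non-commuting elements, and let $p=3$. In both cases $E_0$ is non-trivial and
countable, has no element of order $p$, and is not isomorphic to $\Z$ or
$D_\infty$.

The group $P_X$ might contain a copy of $H$. We replace it by a $p$-group, using
Mekler's construction \cite{Mek}.

\begin{lemma}
\label{mekler}
There are groups $S_X$, for $X\subseteq\k$, of cardinality $\k$, exponent $p$ and
nilpotency class $2$, with the following property. If $f:S_X\to S_Y$ is a
monomorphism, then $X=Y$ and $f$ is surjective.
\end{lemma}
\begin{proof}
Form a graph $\Delta_X$ from the vertex set $\k$ by adding the following paths and
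cycles, each with its own new vertices:
\begin{itemize}
\item a path of length 4 between any two distinct elements of $\k$;
\item for each $(\a,\b)\in R$, a path $\a,u,v,\b$ of length 3, with a cycle of
length 5 attached at $u$;
\item for each $\a<\k$, a cycle attached at $\a$, of length 5 if $\a\in X$ and of
length 6 otherwise.
\end{itemize}
This graph has no cycles of length 3 or 4, all degrees are at least 2, and $\k$ is
the set of vertices of infinite degree.

Let $\theta:\Delta_X\to\Delta_Y$ be injective and preserve adjacency. Then
$\theta(\k)\subseteq\k$. The paths in the second item go to paths of the same
kind, and they keep their direction because $u$ has degree 4 and $v$ has degree 2.
As $R$ is rigid, $\theta$ is the identity on $\k$, and hence on all the paths. By
injectivity, each attached cycle goes to the cycle attached at the same vertex. So
$X=Y$ and $\theta$ is surjective.

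Let $S_X$ be the group generated by the vertices of $\Delta_X$, in the variety of
groups of exponent $p$ and class at most 2, subject to the relations that adjacent
vertices commute. The vertices form a basis of the $\FF_p$-space $V_X=S_X/S_X'$.
Two elements with images $a,b\in V_X$ commute if and only if $a_xb_y=a_yb_x$ for
all non-adjacent vertices $x$ and $y$. For $a\neq0$, let $C(a)$ be the space of
all such $b$, and let $\Sigma$ be the support of $a$. The equations show that
$\dim C(a)=m+n$, where $m$ is the number of components of the complement of the
graph induced on $\Sigma$, and $n$ is the number of vertices adjacent to all of
$\Sigma$.

If $|\Sigma|=1$, then $\dim C(a)\geq3$. Let $|\Sigma|\geq2$. There are no
triangles, so $m\leq2$, and $m=2$ forces $n=0$. There are no cycles of length 4,
so $n\leq1$. Thus $\dim C(a)\leq2$. In both cases $C(a)\neq V_X$, and hence $S_X'$
is the centre of $S_X$.

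A monomorphism $f:S_X\to S_Y$ therefore induces an injective linear map
$V_X\to V_Y$ which preserves commutation. By the dimension count, it sends
vertices to multiples of vertices. This defines a map $\theta$ as above. So $X=Y$
and $f(S_X)S_Y'=S_Y$. Since $S_Y$ is nilpotent, $f$ is surjective.
\end{proof}

We shall use the following remark several times.
\begin{itemize}
\item[$(*)$] If a malnormal subgroup $M$ meets a subgroup $N$ non-trivially, and
$N$ has non-trivial centre, then $N\leq M$.
\end{itemize}
Indeed, malnormality puts first the centre of $N$ in $M$, and then all of $N$.

By $(*)$, distinct malnormal subgroups of $E$ with non-trivial centres intersect
trivially. So there are at most $\k$ such subgroups. Let ${\cal X}$ be the set of
all $X\subseteq\k$ for which $S_X$ is not isomorphic to one of them. The $S_X$ are
pairwise non-isomorphic, hence $|{\cal X}|=2^\k$.

For $X\in{\cal X}$ choose a subgroup $S_X^0\cong C_p\times C_p$ of $S_X$. Let
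$\Omega$ be the disjoint union of $E\setminus\{1\}$ and $S_X\setminus\{1\}$. For a
non-empty set $A\subseteq\Omega$, put $\rho(A)=\langle A\rangle\setminus\{1\}$ if
$A$ lies in one of the two groups, and
$$\rho(A)=\bigl(\langle A\cap E,\,E_0\rangle\cup
\langle A\cap S_X,\,S_X^0\rangle\bigr)\setminus\{1\}$$
otherwise. This is a generating function in the sense of
Definition~\ref{generating}; condition 2 there is vacuous, as $S_X$ has no
involutions. Theorem~\ref{obraztsov} gives a simple complete group
$\G_X=\langle E,S_X\rangle$ in which $E$ and $S_X$ are malnormal. It has
cardinality $\k$, and each of its subgroups
\begin{itemize}
\item[(i)] is isomorphic to $\Z$ or $D_\infty$, or
\item[(ii)] is conjugate into $E$ or into $S_X$, or
\item[(iii)] has a conjugate which contains both $E_0$ and $S_X^0$.
\end{itemize}
Moreover,
\begin{equation}
\label{disjoint}
S_X\cap E^w=1\qquad\mbox{for all }w\in\G_X .
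\end{equation}
Otherwise $(*)$ would make $S_X$ a malnormal subgroup of $E^w$, although
$X\in{\cal X}$.

\begin{proposition}
\label{frameO}
For $X\in{\cal X}$, the group $\G_X$ is a frame of $H$.
\end{proposition}
\begin{proof}
Let $H'\leq\G_X$ be a copy of $H$, and suppose that it satisfies (iii). After a
conjugation it contains an element $1\neq z\in S_X^0$. Since $z$ is not an anchor,
it lies in a subgroup $N\cong C_p*C_p$. This subgroup does not satisfy (i). It
does not satisfy (iii), as it contains no copy of $C_p\times C_p$. It is not
conjugate into the torsion group $S_X$, and by (\ref{disjoint}) it is not
conjugate into $E$. This is a contradiction.

Also, $H'$ is not isomorphic to $\Z$ or $D_\infty$, and it is not a torsion group.
Hence it is conjugate into the frame $E$. By malnormality,
$C_{\G_X}(H)=C_E(H)=1$.
\end{proof}

\begin{proposition}
\label{rigidO}
Let $X,Y\in{\cal X}$. If $f:\G_X\to\G_Y$ is a non-trivial homomorphism, then $X=Y$
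and $f$ is an inner automorphism.
\end{proposition}
\begin{proof}
The map $f$ is injective, because $\G_X$ is simple. By Lemma~\ref{minimal} and
Proposition~\ref{frameO}, it maps each conjugate of $E$ onto a conjugate of $E$.
Its image $M$ is simple and is not a torsion group, and by Lemma~\ref{minimal} it
is not conjugate into $E$. So $M$ satisfies (iii), and we may assume that it
contains $E_0$ and $S_Y^0$.

By the choice of $E_0$ and the list (i)--(iii), the subgroup $f^{-1}(E_0)$ lies in
some $E^w$. Then $f(E^w)$ is a conjugate of $E$ which contains $E_0$. By
malnormality it equals $E$. Hence $E\leq M$.

Let $1\neq z\in S_Y^0$. The group generated by $f^{-1}(z)$ has order $p$, so it
satisfies (ii). It is not conjugate into $E$, for then $z$ would be, contrary to
(\ref{disjoint}). Hence it lies in some $S_X^w$. The group $f(S_X^w)$ has
non-trivial centre and contains $z$, so $f(S_X^w)\leq S_Y$ by $(*)$.
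Lemma~\ref{mekler} gives $X=Y$ and $S_Y\leq M$.

Thus $M=\G_Y$, and $f$ is an automorphism of a complete group.
\end{proof}

\section{Proof of the Main Theorem}

A group $\G$ with (b) and (c) is a frame of $H$, so the condition is necessary.

Conversely, let $H\neq1$ have a frame of cardinality at most $\k$. By
Lemma~\ref{minimal} it has a minimal one. We claim that there are frames $\G_X$ of
$H$, indexed by $2^\k$ subsets $X$ of $\k$, which are simple of cardinality $\k$
and satisfy the following: if $f:\G_X\to\G_Y$ is a non-trivial homomorphism, then
$X=Y$ and $f$ is an inner automorphism.

\medskip
\noindent{\it Case 1:} $H$ has an anchor. Use Propositions~\ref{Grigid}
and~\ref{frameA}.

\noindent{\it Case 2:} $H\cong D_\infty$. Use Propositions~\ref{Grigid}
and~\ref{frameD}.

\noindent{\it Case 3:} $H$ has no anchor and $H\not\cong D_\infty$. Use
Propositions~\ref{frameO} and~\ref{rigidO}.

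\medskip
\noindent{\bf Properties (a) and (f):} The group $\G_X$ is simple, so it is
generated by the conjugates of $H$.

\noindent{\bf Properties (b) and (c):} These say that $\G_X$ is a frame.

\noindent{\bf Properties (d) and (e):} Taking $X=Y$, we see that every
monomorphism $\G_X\to\G_X$ is an inner automorphism. The centre is trivial by (c).

\medskip
Finally, all homomorphisms $\G_X\to\G_Y$ with $X\neq Y$ are trivial. \qed

\appendix

\section{The embedding theorem of Obraztsov}

We state the result used in Section~\ref{small}. It is a special case of
\cite[Theorem~A]{Obr}, and we follow the formulation in \cite[Section~3]{FF}. Let
$L_1$ and $L_2$ be non-trivial groups of arbitrary cardinality, and let $\Omega$ be
the disjoint union of $L_1\setminus\{1\}$ and $L_2\setminus\{1\}$. Call a subset of
$\Omega$ {\it mixed} if it meets both parts.

\begin{definition}
\label{generating}
{\rm A {\it generating function} assigns to each non-empty set $A\subseteq\Omega$
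a non-empty set $\rho(A)\subseteq\Omega$, subject to the following conditions.
\begin{enumerate}
\item If $A$ is not mixed, then $\rho(A)=\langle A\rangle\setminus\{1\}$.
\item If $A$ is mixed and consists of two involutions, then $\rho(A)=A$.
\item If $A$ is any other finite mixed set, then $\rho(A)$ is countable, contains
$A$, and contains $\rho(C)$ for every finite non-empty $C\subseteq\rho(A)$.
\item If $A$ is infinite, then $\rho(A)$ is the union of the sets $\rho(C)$ over
all finite non-empty $C\subseteq A$.
\end{enumerate}}
\end{definition}

\begin{theorem}
\label{obraztsov}
Suppose that $L_1$ and $L_2$ are not both of order $2$, and let $\rho$ be a
generating function. Then $L_1$ and $L_2$ embed in a group $G$ such that:
\begin{enumerate}
\item $G=\langle L_1,L_2\rangle$, and $G$ is simple and complete.
\item Each $L_i$ is malnormal in $G$.
\item Every proper subgroup of $G$ is infinite cyclic, infinite dihedral,
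conjugate into some $L_i$, or conjugate to a subgroup $\langle A\rangle$ where
$A\subseteq\Omega$ is mixed and $\rho(A)\subseteq\langle A\rangle$.
\end{enumerate}
\end{theorem}

In place of part 2, the statement in \cite{Obr} records a property of
normalizers. As pointed out in \cite[Section~2]{FF}, the result from which it is
derived, \cite[Lemma~34.10]{Ols}, gives malnormality.

\begin{thebibliography}{99}

\bibitem{AG} S. Andr\'e and V. Guirardel, Finitely generated simple sharply
2-transitive groups, arXiv:2212.06020.

\bibitem{AT} S. Andr\'e and K. Tent, Simple sharply 2-transitive groups,
arXiv:2111.09580.

\bibitem{BS} M. R. Bridson and H. Short, Complete embeddings of groups,
arXiv:2312.08913.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, Hyperbolically embedded
subgroups and rotating families in groups acting on hyperbolic spaces,
{\it Mem. Amer. Math. Soc.} {\bf 245} (2017), no.~1156.

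\bibitem{FF} F. Fournier-Facio, An improved characterisation of inner
automorphisms of groups, arXiv:2604.05728.

\bibitem{GRS} R. G\"obel, J. L. Rodr\'{\i}guez and S. Shelah, Large localizations
of finite simple groups, {\it J. Reine Angew. Math.} {\bf 550} (2002), 1--24. We
refer to the version arXiv:math/9912191.

\bibitem{GS} R. G\"obel and S. Shelah, Constructing simple groups for
localizations, {\it Comm. Algebra} {\bf 30} (2002), 809--837.

\bibitem{Lib} A. Libman, A note on the localization of finite groups,
{\it J. Pure Appl. Algebra} {\bf 148} (2000), 271--274.

\bibitem{Mek} A. H. Mekler, Stability of nilpotent groups of class 2 and prime
exponent, {\it J. Symbolic Logic} {\bf 46} (1981), 781--788.

\bibitem{Obr} V. N. Obraztsov, Embedding into groups with well-described lattices
of subgroups, {\it Bull. Austral. Math. Soc.} {\bf 54} (1996), 221--240.

\bibitem{Ols} A. Yu. Ol'shanskii, {\it Geometry of Defining Relations in Groups},
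Kluwer, Dordrecht, 1991.

\bibitem{Prz} A. J. Prze\'zdziecki, An ``almost'' full embedding of the category
of graphs into the category of groups, {\it Adv. Math.} {\bf 225} (2010),
1893--1913.

\bibitem{RT} E. Rips and K. Tent, Sharply 2-transitive groups in
characteristic~0, arXiv:1604.00573.

\bibitem{Ser} J.-P. Serre, {\it Trees}, Springer, Berlin, 1980.

\bibitem{VPH} P. Vop\v{e}nka, A. Pultr and Z. Hedrl\'{\i}n, A rigid relation
exists on any set, {\it Comment. Math. Univ. Carolinae} {\bf 6} (1965), 149--155.

\end{thebibliography}

\end{document}
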